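\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Pin}{\Psi_{\mathrm{in}}}
\newcommand{\Pout}{\Psi_{\mathrm{out}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{The bound states of $N$ weakly interacting particles\\ in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two particles on the line with a weak short-range potential $\lambda V$, $\int V<0$, have exactly one bound state. We determine the bound states of $N\geq3$ particles whenever $\int x^{2}V\neq0$. Besides the ground state there is exactly one level. It is simple and bosonic if $\int x^{2}V>0$. It has multiplicity $N-1$ and mixed symmetry if $\int x^{2}V<0$. Its binding energy is of order $\lambda^{6}$, with an explicit constant. We also prove that a weak three-body attraction gives the attractive $\delta$-Bose gas exactly one excited bound state for every $N\geq3$.
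\end{abstract}


\section{Introduction}
\label{S:intro}
A system of $N$ particles of equal mass on the line, coupled by weak forces of short range, has the Hamiltonian
\begin{equation}
\label{H}
H_{N}(\lambda)=-\sum_{j=1}^{N}\frac{\partial^{2}}{\partial x_{j}^{2}}+\lambda\sum_{j<k}V(x_{j}-x_{k})+\lambda^{2}\sum_{i<j<k}U(x_{i},x_{j},x_{k})\;.
\end{equation}
Here $\lambda>0$ is small and $\int V<0$. Our main interest is in $U=0$. The three-body term is included because the pair forces generate such a term anyway, and because it is present in atomic waveguides. We remove the center of mass and write $E_{N}(\lambda)$ for the bottom of the spectrum. For small $\lambda$ the essential spectrum starts at $E_{N-1}(\lambda)$. We ask how many eigenvalues lie below this threshold.

For $N=2$, Simon \cite{Si} proved that there is exactly one if $\int(1+x^{2})|V|<\infty$, and Klaus \cite{Kl} relaxed the decay condition. For $N\geq3$ there are criteria for the existence of a bound state \cite{PMC} and for the finiteness of the discrete spectrum \cite{Zh,Sig,BBV}. There is also a general theory of two-cluster thresholds \cite{KS,SW}. To our knowledge, the number of bound states at weak coupling has not been established for any $N\geq3$.

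On the length scale $1/\lambda$ the potential becomes a $\delta$-function. Norm resolvent convergence in this limit was proved by Basti, Cacciapuoti, Finco and Teta \cite{BCFT} for three particles, and by Griesemer, Hofacker and Linden \cite{GHL} for $N$ bosons. The limit is the attractive $\delta$-gas of McGuire and Yang \cite{MG,Ya}, which has a single bound state. This does not decide the question, since eigenvalues may be absorbed by the threshold in the limit. The $\delta$-gas is in fact a borderline case. A particle passes through a cluster without reflection even at zero momentum, so there are resonances exactly at the threshold. Whether they turn into bound states depends on corrections which vanish as $\lambda\to0$.

This sensitivity is known in few-body physics, see \cite{KMS} for unequal masses and \cite{KP,Va} for effects of the range of the forces. Nishida \cite{Ni}, Pricoupenko \cite{Pr}, and Guijarro \textit{et al.}\ \cite{GPABP} found that a weak three-body attraction gives three $\delta$-bosons a second bound state. From a first order calculation, Nishida predicted that this happens only for $N=3$ and $N\geq39$. More recently, Tanaka and Nishida \cite{TN} evaluated the first order numerically in finite volume. Their values, which go up to $N=51$, indicate binding throughout. These calculations are not rigorous, and those for $N>3$ concern bosons with contact forces.

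We determine the number, the symmetry and the leading binding energies of the bound states of (\ref{H}) for all $N$, in the class of potentials used by Simon, apart from one degenerate case. For pair forces the answer depends only on the sign of $\int x^{2}V$. The proof rests on an integral formula for the threshold resonances of the $\delta$-gas, obtained by continuation from repulsive coupling.

Section \ref{S:contact} collects what we use about the $\delta$-gas, and Section \ref{S:results} contains the two theorems. In Section \ref{S:res} we construct the resonances and compute two matrix elements. The theorems are proved in Section \ref{S:eig}. Section \ref{S:delta} compares them with \cite{Ni,TN}. A coercivity estimate, uniform in $\lambda$, is established in Appendix \ref{S:app}.


\section{Contact interaction}
\label{S:contact}
The configuration space is $X_{N}=\{x\in\mathbb{R}^{N}\,|\,\sum_{j}x_{j}=0\}$, and functions on $X_{N}$ are regarded as translation invariant functions on $\mathbb{R}^{N}$. We write
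\[
x_{jk}=x_{j}-x_{k}\;,\qquad D_{jk}=\partial_{j}-\partial_{k}\;,\qquad n=\frac{N}{2}\;,\qquad\alpha=\frac{N}{N-1}\;.
\]
The \textit{walls} $x_{jk}=0$ cut $X_{N}$ into $N!$ \textit{chambers}. When working in one chamber we label the particles by rank, $x_{1}<\ldots<x_{N}$, and use the gaps $z_{a}=x_{a+1}-x_{a}$. The measure on $X_{N}$ is $\rmd z_{1}\cdots\rmd z_{N-1}$. A hat marks an object defined for $N-1$ particles instead of $N$.

The attractive $\delta$-gas, its ground state and its ground state energy are \cite{MG}
\begin{equation}
h_{0}=-\Delta-2\sum_{j<k}\delta(x_{jk})\;,\qquad\Omega=\exp\Big(-\frac12\sum_{j<k}|x_{jk}|\Big)\;,\qquad\cE_{N}=-\frac{N^{3}-N}{12}\;.
\end{equation}
We set $Z=\int\hat\Omega^{2}$. By strict convexity of the cube,
\begin{equation}
\label{convex}
\cE_{n_{1}}+\ldots+\cE_{n_{M}}>\cE_{N-1}
\end{equation}
for every partition $\vec n=(n_{1},\ldots,n_{M})$ of $N$ other than $(N)$ and $(N-1,1)$.

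For bosons the Bethe eigenfunctions are complete. This is due to Oxford \cite{Ox} and to Heckman and Opdam \cite{HO}. We use the form given by Prolhac and Spohn \cite[Theorem 2]{PS}, with the center of mass factored out. For symmetric $f\in L^{2}(X_{N})$ of compact support it reads
\begin{equation}
\label{complete}
\langle f,\rme^{-th_{0}}f\rangle=\sum_{\vec n}C_{\vec n}\int_{\sum n_{i}k_{i}=0}\rmd k\;|\langle\psi_{\vec n,k},f\rangle|^{2}\exp\Big(-t\sum_{i=1}^{M}(\cE_{n_{i}}+n_{i}k_{i}^{2})\Big)\;.
\end{equation}
The sum is over the partitions of $N$, the $C_{\vec n}$ are positive constants, and $\psi_{\vec n,k}$ is the Bethe eigenfunction with clusters of sizes $n_{i}$ and momenta $k_{i}$ per particle. The term $\vec n=(N)$ is the contribution of $\Omega$.

Only one other term is needed explicitly. In a chamber, let $e_{p}$ be $\hat\Omega$ evaluated on all particles except the one of rank $p$. Thus
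\begin{equation}
\label{ep}
e_{p}=\exp\Big(-\frac12\sum_{a<p}l_{a}z_{a}-\frac12\sum_{a\geq p}l_{a-1}z_{a}\Big)\;,\qquad l_{a}=a(N-1-a)\;.
\end{equation}
With $t_{a}=a-n$ one has $e_{a+1}=\rme^{t_{a}z_{a}}e_{a}$. Up to a constant factor, and with $s=\rmi(k_{2}-k_{1})$,
\begin{equation}
\label{bethe}
\psi_{(N-1,1),k}=\sum_{p=1}^{N}\frac{(s+n-1)(s+n)}{(s+t_{p-1})(s+t_{p})}\,\rme^{sx_{p}}e_{p}\;.
\end{equation}


\section{Weak interaction of short range}
\label{S:results}
We assume that $V$ is an even real function, or more generally an even signed measure, with $\int(1+x^{2})|V|(\rmd x)<\infty$. The three-body potential $U$ is a bounded real function on $X_{3}$ with compact support, symmetric under permutations. We set
\begin{equation}
M_{0}=\int V(\rmd x)\;,\qquad M_{2}=\int x^{2}\,V(\rmd x)\;,\qquad M_{U}=\int_{X_{3}}U\;,
\end{equation}
and always assume $M_{0}<0$ and $N\geq3$. The operator (\ref{H}) acts in $L^{2}(X_{N})$, with no symmetry imposed, and is defined by its quadratic form on $H^{1}(X_{N})$. It commutes with the permutations. We call the isotypic components of $L^{2}(X_{N})$ \textit{sectors}. Two of them matter. The \textit{symmetric} sector is that of bosons. The \textit{standard} sector belongs to the representation of dimension $N-1$ on $\{d\in\mathbb{R}^{N}\,|\,\sum_{j}d_{j}=0\}$. How small $\lambda$ has to be may depend on $N$, $V$ and $U$.

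\begin{theorem}
\label{T1}
Let $U=0$ and $M_{2}\neq0$. For small $\lambda>0$, the spectrum of $H_{N}(\lambda)$ below $E_{N-1}(\lambda)$ consists of the simple eigenvalue $E_{N}(\lambda)$, with a symmetric eigenfunction, and exactly one other eigenvalue $E_{N}^{*}(\lambda)$.

If $M_{2}<0$, then $E_{N}^{*}(\lambda)$ has multiplicity $N-1$ and belongs to the standard sector. If $M_{2}>0$, it is simple and belongs to the symmetric sector. Moreover,
\begin{equation}
\lim_{\lambda\to0}\frac{E_{N-1}(\lambda)-E_{N}^{*}(\lambda)}{\lambda^{6}}=\frac{N(N-1)(N-2)^{2}M_{0}^{4}M_{2}^{2}}{192^{2}}\times
\begin{cases}(4N-9)^{2}\;,&M_{2}<0\;,\\(N-1)^{2}\;,&M_{2}>0\;.\end{cases}
\end{equation}
\end{theorem}

For a function $V\leq0$ the condition $M_{2}<0$ is automatic. For such a potential $N$ distinguishable particles have exactly $N$ bound states, and $N$ bosons have exactly one. Three fermions of spin $\frac12$ then form a bound trimer of total spin $\frac12$, although they do not bind for a $\delta$-potential.

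To include $U$ we define $\mu=M_{0}M_{2}/4$, $\tau=3\mu+M_{U}$, and
\begin{equation}
\label{P}
P_{\sym}=\frac{N(N-1)(N-2)}{72}\,\tau\;,\qquad P_{\std}=-\frac{N(N-2)}{72}\big((N-3)\tau+9(N-2)\mu\big)\;.
\end{equation}

\begin{theorem}
\label{T2}
For small $\lambda>0$, the spectrum of $H_{N}(\lambda)$ below $E_{N-1}(\lambda)$ is discrete and lies in the symmetric and standard sectors. The ground state is simple and symmetric. Fix one of these two sectors, and let $P$ be its coefficient in (\ref{P}).

If $P>0$, the sector contains no excited bound state. If $P<0$, it contains exactly one excited eigenvalue $E_{N}^{*}(\lambda)$ below $E_{N-1}(\lambda)$. Its multiplicity is $1$ in the symmetric and $N-1$ in the standard sector, and
\begin{equation}
\label{binding}
E_{N-1}(\lambda)-E_{N}^{*}(\lambda)=\frac{N-1}{4N}\,M_{0}^{2}P^{2}\lambda^{6}+o(\lambda^{6})\;.
\end{equation}
\end{theorem}

For $U=0$ one finds $P_{\sym}=N(N-1)(N-2)\mu/24$ and $P_{\std}=-N(N-2)(4N-9)\mu/24$. These have opposite signs, so Theorem \ref{T1} follows from Theorem \ref{T2}.

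In the proofs, $C$ and $\epsilon$ are positive constants independent of $\lambda$, which may change from line to line. Wave functions are taken real. For an operator $h$ we write $h(\varphi,\psi)$ for its form and $h[\varphi]=h(\varphi,\varphi)$.


\section{Threshold resonances of the $\delta$-gas}
\label{S:res}
A \textit{channel} $c=(j,\pm)$ describes particle $j$ far to the right or to the left of all the others. Its coordinates are
\[
r_{c}=\pm\Big(x_{j}-\frac{1}{N-1}\sum_{k\neq j}x_{k}\Big)
\]
and the configuration $\xi_{c}=\xi_{j}\in X_{N-1}$ of the other particles. One has $\rmd x=\rmd r\,\rmd\xi$ and $\Delta=\alpha\partial_{r}^{2}+\Delta_{\xi}$. In the cone $\cC_{c}=\{r_{c}>0,\,|\xi_{c}|\leq r_{c}/4\}$, particle $j$ is at distance at least $3r_{c}/4$ from the others, which are within $r_{c}/2$ of each other. Hence the $2N$ cones are disjoint.

We fix some cutoff functions, compatibly with the permutations. The function $\chi_{c}$, $0\leq\chi_{c}\leq1$, is homogeneous of degree zero, is supported in $\cC_{c}$, and equals $1$ for $|\xi_{c}|\leq r_{c}/8$. Both $\chi_{c}$ and $(1-\chi_{c}^{2})^{1/2}$ are smooth away from the origin. The function $\rho>0$ is smooth. For $|x|\geq1/2$ it is homogeneous of degree one and equals $r_{c}$ in $\cC_{c}$. Finally $\eta=\eta_{0}(\rho-R)$, where $R$ is large and $\eta_{0}$ decreases smoothly from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$.

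\subsection{Continuation from repulsive coupling}
Let $\cA$ be the $N$-dimensional space of vectors $A=(A_{c})\in\mathbb{R}^{2N}$ of the form
\[
A_{(j,\pm)}=d_{0}\pm d_{j}\;,\qquad d_{1}+\ldots+d_{N}=0\;.
\]
It has the orthogonal decomposition $A=A_{\sym}+A_{\std}$, with $|A_{\sym}|^{2}=2Nd_{0}^{2}$ and $|A_{\std}|^{2}=2\sum_{j\geq1}d_{j}^{2}$. For $A\in\cA$ we introduce two functions of $y\in\mathbb{R}$, which also depend on $x$,
\[
K(y)=\exp\Big(\frac12\sum_{j=1}^{N}|y-x_{j}|\Big)\;,\qquad\gamma(y)=n(n-1)d_{0}+(n-1)\sum_{j=1}^{N}d_{j}1_{\{y<x_{j}\}}\;.
\]
The integral $G_{\theta}=\int_{\mathbb{R}}\gamma K^{\theta}\,\rmd y$ converges for $\theta<0$, the sign which corresponds to repulsion. In a chamber, let $\gamma_{a}$ be the value of $\gamma$ when $a$ particles are to the left of $y$. Then
\begin{equation}
\label{Gtheta}
G_{\theta}=-\frac{\gamma_{0}K(x_{1})^{\theta}+\gamma_{N}K(x_{N})^{\theta}}{n\theta}+\sum_{a=1}^{N-1}\gamma_{a}\int_{x_{a}}^{x_{a+1}}K(y)^{\theta}\,\rmd y\;.
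\end{equation}
This continues analytically to all $\theta\neq0$. We set $G=G_{1}$ and $\psi_{A}=\Omega G$. Since $\Omega K(x_{p})=e_{p}$,
\begin{equation}
\label{psiA}
\psi_{A}=\sum_{a=0}^{N}\gamma_{a}\omega_{a}\;,\qquad\omega_{0}=-\frac{e_{1}}{n}\;,\qquad\omega_{N}=-\frac{e_{N}}{n}\;,\qquad\omega_{a}=\frac{e_{a+1}-e_{a}}{t_{a}}\quad(0<a<N)\;.
\end{equation}
If $t_{a}=0$, the last expression is to be read as $z_{a}e_{a}$.

\begin{lemma}
\label{L:res}
$G$ has a locally Lipschitz gradient, and
\begin{equation}
\label{DG}
D_{jk}G=(n-1)(d_{j}-d_{k})K(x_{j})\qquad\text{for }x_{j}=x_{k}\;.
\end{equation}
The function $\psi_{A}$ is a bounded weak solution of $h_{0}\psi_{A}=\cE_{N-1}\psi_{A}$. In a chamber with leftmost particle $i$ and rightmost particle $j$, the difference $\psi_{A}-A_{(i,-)}e_{1}-A_{(j,+)}e_{N}$ and all its derivatives are $O(\rme^{-\epsilon|x|})$.
\end{lemma}
\begin{proof}
For $\theta<0$,
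\[
\partial_{j}G_{\theta}=\frac{\theta}{2}\int_{\mathbb{R}}\sgn(x_{j}-y)\,\gamma K^{\theta}\,\rmd y+(n-1)d_{j}K(x_{j})^{\theta}\;.
\]
Hence $G_{\theta}$ and $\nabla G_{\theta}$ match across the walls, and (\ref{DG}) holds with $K^{\theta}$ in place of $K$. In each chamber, (\ref{Gtheta}) is the restriction of a function holomorphic in $\theta\neq0$ and $x\in\mathbb{C}^{N}$. These identities therefore persist at $\theta=1$.

Inside a chamber $-\Delta e_{p}=\cE_{N-1}e_{p}$. If $t_{a}=0$, then $e_{a}=e_{a+1}$ depends neither on $x_{a}$ nor on $x_{a+1}$, so $z_{a}e_{a}$ solves the same equation. Thus
\begin{equation}
\label{eqG}
-\Delta G-2\nabla\log\Omega\cdot\nabla G=(\cE_{N-1}-\cE_{N})G
\end{equation}
off the walls. As $\nabla G$ is locally Lipschitz, $\Omega G$ is a weak solution on all of $X_{N}$.

For $1<p<N$ all the rates in (\ref{ep}) are positive. It remains to read off the coefficients of $e_{1}$ and $e_{N}$ in (\ref{psiA}). They are $\gamma_{1}/(n-1)-\gamma_{0}/n=d_{0}-d_{i}$ and $\gamma_{N-1}/(n-1)-\gamma_{N}/n=d_{0}+d_{j}$.
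\end{proof}

We record some consequences. First, $\langle\Omega,\psi_{A}\rangle=0$, because the two energies differ. Second, up to errors $O(\rme^{-\epsilon|x|})$ in value and gradient, $\psi_{A}$ equals $A_{c}\hat\Omega(\xi_{c})$ in $\cC_{c}$ and vanishes where no $\chi_{c}$ equals $1$. Third, $\Omega$ times any derivative of $G$ is bounded off the walls. Finally, $e_{1}/\Omega$ and $e_{N}/\Omega$ depend only on the corresponding $r_{c}$, so that
\begin{equation}
\label{DGbound}
\Omega\big(|D_{jk}G|+|D_{jk}^{2}G|\big)\leq C\big(\rme^{-\epsilon|x|}+\hat\Omega(\xi_{j})+\hat\Omega(\xi_{k})\big)\;.
\end{equation}

\subsection{Absence of further resonances}
Let $q_{0}$ be the form of $h_{0}-\cE_{N-1}$. The next lemma says that a state with energy close to the threshold is locally close to some $\psi_{A}$.

\begin{lemma}
\label{L:poincare}
For every ball $B$ centered at the origin there is a constant $C>0$ such that
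\begin{equation}
\label{poincare}
\inf_{A\in\cA}\|\varphi-\psi_{A}\|_{L^{2}(B)}^{2}\leq C\,q_{0}[\varphi]
\end{equation}
for all $\varphi\in H^{1}$ orthogonal to $\Omega$. In particular $q_{0}[\varphi]\geq0$.
\end{lemma}
\begin{proof}
Let first $\varphi$ be symmetric. By (\ref{convex}) and (\ref{complete}), its spectral measure is supported in $[\cE_{N-1},\infty)$. Partial fractions turn (\ref{bethe}) into
\[
(s+n-1)(s+n)\Big(\frac{\rme^{sx_{1}}e_{1}}{s-n}-\frac{\rme^{sx_{N}}e_{N}}{s+n}+\Omega\int_{x_{1}}^{x_{N}}\rme^{sy}K(y)\,\rmd y\Big)\;.
\]
This is analytic near $s=0$, where it equals the symmetric resonance with $d_{0}=1$. Let $f\in L^{2}(B)$ be symmetric and orthogonal to that resonance. Then $|\langle\psi_{(N-1,1),k},f\rangle|\leq C|s|\,\|f\|$ for $|s|\leq1$, while the energy is $\cE_{N-1}+|s|^{2}/\alpha$. By (\ref{convex}), the rest of (\ref{complete}), apart from the ground state, has energy at least $\cE_{N-1}+\epsilon$. Therefore the integral of $(E-\cE_{N-1})^{-1}$ over $E\geq\cE_{N-1}$ against the spectral measure of $f$ is at most $C\|f\|^{2}$. The Schwarz inequality gives $\langle f,\varphi\rangle^{2}\leq C\|f\|^{2}q_{0}[\varphi]$, which is (\ref{poincare}) by duality.

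Next let $\varphi$ be odd under $x_{1}\leftrightarrow x_{2}$. The function $\psi=\Omega\int_{x_{2}}^{x_{1}}K\,\rmd y$ is one of the $\psi_{A}$. It is positive for $x_{12}>0$ and comparable to $x_{12}$ on $B$. By density we may assume that $\varphi$ is smooth with compact support away from $x_{12}=0$. Then
\[
q_{0}[\varphi]=2\int_{x_{12}>0}\psi^{2}\,|\nabla(\varphi/\psi)|^{2}\;.
\]
Now (\ref{poincare}) follows from the Poincar\'e inequality on a half ball with weight $x_{12}^{2}$. This is the usual Poincar\'e inequality on a ball of dimension $N+1$, once the distance to the wall is viewed as the radial variable in $\mathbb{R}^{3}$.

The spectral projection of $h_{0}$ on $(-\infty,\cE_{N-1})$ thus annihilates every function which is odd under a transposition. Such functions span the orthogonal complement of the symmetric sector, so $q_{0}\geq0$ on $\Omega^{\perp}$. A general $\varphi\perp\Omega$ is its symmetrization plus a fixed linear combination of permuted copies of $\varphi-\varphi\circ(jk)$. Since $q_{0}^{1/2}$ is a permutation invariant seminorm on $\Omega^{\perp}$, the two cases give (\ref{poincare}).
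\end{proof}

\subsection{Two matrix elements}
The corrections to the $\delta$-gas will be concentrated on double and on triple collisions. For a function with a jump at $x_{jk}=0$, integration against $\delta(x_{jk})$ means taking the average of the two boundary values.

\begin{lemma}
\label{L:two}
One has
\[
\cB_{2}(A):=\frac12\sum_{j<k}\int\delta(x_{jk})\,D_{jk}\big(\Omega^{2}G\,D_{jk}G\big)=Z\,\frac{N(N-2)^{2}}{8}\,|A_{\std}|^{2}\;.
\]
\end{lemma}
\begin{proof}
The integrals converge by (\ref{DGbound}). In a chamber let a dot denote $\sum_{a}\partial/\partial z_{a}$. The vector field
\[
\psi_{A}\nabla\dot\psi_{A}-\dot\psi_{A}\nabla\psi_{A}=\Omega^{2}(G\nabla\dot G-\dot G\nabla G)
\]
has zero divergence. It decays exponentially, because $\dot e_{1}/e_{1}$ and $\dot e_{N}/e_{N}$ are the same constant. Hence its total flux through the walls of the chamber is zero.

We add these identities over all chambers. On the two sides of $x_{jk}=0$ the dot equals $\partial_{\parallel}\pm\frac12D_{jk}$, with the same tangential derivative $\partial_{\parallel}$. The terms with $\partial_{\parallel}$ cancel since $G$ is $C^{1}$, and what remains is
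\[
\sum_{j<k}\int\delta(x_{jk})\,\Omega^{2}\big(G\,D_{jk}^{2}G-(D_{jk}G)^{2}\big)=0\;.
\]
The boundary values of $D_{jk}\Omega^{2}$ are opposite. Therefore $\cB_{2}(A)=\sum_{j<k}\int\delta(x_{jk})\Omega^{2}(D_{jk}G)^{2}$. By (\ref{DG}) and $\Omega K(x_{j})=\hat\Omega(\xi_{j})$, this equals $Z(n-1)^{2}\sum_{j<k}(d_{j}-d_{k})^{2}$, as claimed.
\end{proof}

Let $T=\sum_{i<j<k}\delta(x_{ij})\delta(x_{jk})$. Its matrix element in $\psi_{A}$ grows linearly along the channels, and one has to subtract the value $\bar w=Z^{-1}\int\hat T\hat\Omega^{2}$ for an isolated cluster.

\begin{lemma}
\label{L:three}
One has
\[
\cB_{3}(A):=\lim_{R\to\infty}\int\eta\,(T-\bar w)\,\psi_{A}^{2}=Z\,\frac{N(N-2)}{72}\Big((N-1)|A_{\sym}|^{2}-(N-3)|A_{\std}|^{2}\Big)\;.
\]
\end{lemma}
\begin{proof}
By permutation invariance we may take $A$ purely symmetric or purely standard. Set
\[
Y=\frac{1}{l_{1}\cdots l_{N-2}}=\frac{Z}{(N-1)!}\;,\qquad S=\sum_{a=1}^{N-2}l_{a}=\frac{N(N-1)(N-2)}{6}\;,
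\]
and $m_{a}=(l_{a}+l_{a-1})/2=a(N-a)-n$. We have $l_{0}=l_{N-1}=0$, $l_{a}=l_{N-1-a}$, and $m_{a}-l_{a}=l_{a-1}-m_{a}=t_{a}$. In a chamber define
\[
\cL[f]=\sum_{a=1}^{N-2}\int_{z_{a}=z_{a+1}=0}f-w\int f\;,\qquad w=\sum_{k=2}^{N-2}l_{k-1}l_{k}\;.
\]
Each face $z_{a}=z_{a+1}=0$ is shared by six chambers. Hence $w=6\bar w$ and
\begin{equation}
\label{B3L}
\cB_{3}(A)=\frac{NZ}{6Y}\lim_{R\to\infty}\big\langle\cL[\eta\psi_{A}^{2}]\big\rangle\;,
\end{equation}
where the bracket is the average over the chambers.

\textit{Change of cutoff.} Let $\cL^{\flat}[f]$ be the limit of $\cL[f1_{\{z_{1},z_{N-1}\leq R\}}]$. Only the terms $e_{1}^{2}$ and $e_{N}^{2}$ of $\psi_{A}^{2}$ are sensitive to the cutoff. For $e_{N}^{2}$, the face $a=N-2$ gives a convergent integral. In the other terms we may replace $\rho$ by $r=z_{N-1}+\sum_{b\leq N-2}bz_{b}/(N-1)$ and integrate over $z_{N-1}$. For the corresponding functional of $N-1$ particles one has $\hat\cL[e_{N}^{2}]=0$ and $\hat\cL[z_{b}e_{N}^{2}]=-Y(l_{b-1}+l_{b+1})$. Therefore
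\[
\lim_{R\to\infty}\cL[\eta e_{N}^{2}]-\cL^{\flat}[e_{N}^{2}]=Y\sum_{b=1}^{N-2}\frac{b\,(l_{b-1}+l_{b+1})}{N-1}=Y(S-l_{1})\;,
\]
where the symmetry $b\to N-1-b$ was used. The same holds for $e_{1}^{2}$. By Lemma \ref{L:res},
\begin{equation}
\label{cutoff}
\lim_{R\to\infty}\big\langle\cL[\eta\psi_{A}^{2}]\big\rangle=\big\langle\cL^{\flat}[\psi_{A}^{2}]\big\rangle+Y(S-l_{1})\frac{|A|^{2}}{N}\;.
\end{equation}

\textit{The integrals.} Let $a\leq b$. The product $\omega_{a}\omega_{b}$ factorizes over the gaps, and for $0<a<N$ the function $\omega_{a}$ vanishes at $z_{a}=0$. If $b\leq1$, the faces other than $z_{1}=z_{2}=0$ cancel the term with $w$. So $\cL^{\flat}[\omega_{a}\omega_{b}]$ equals $Yl_{1}/n^{2}$ for $a=b=0$ and vanishes otherwise. The case $a\geq N-1$ is the mirror image. For $a\leq N-2$ and $b\geq2$ all integrals converge, and
\[
\int\omega_{a}\omega_{b}=(1+\delta_{ab})Y_{ab}\;,\qquad\frac{1}{Y_{ab}}=(l_{1}\cdots l_{a})(m_{a}\cdots m_{b})(l_{b-1}\cdots l_{N-2})\;.
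\]
This also holds if $t_{a}$ or $t_{b}$ is zero. The gap $z_{i}$ enters $\omega_{a}\omega_{b}$ as a pure exponential with rate $l_{i}$ for $i<a$, $m_{i}$ for $a<i<b$, and $l_{i-1}$ for $i>b$. Setting such a gap to zero multiplies the integral by its rate. Hence
\begin{equation}
\label{Lab}
\cL^{\flat}[\omega_{a}\omega_{b}]=(1+\delta_{ab})Y_{ab}\Big(\sum_{i=a+1}^{b-2}m_{i}m_{i+1}-\sum_{k=\max(a,2)}^{\min(b,N-2)}l_{k-1}l_{k}\Big)\;.
\end{equation}

\textit{The sums.} For $a\leq b$ one has $\langle\gamma_{a}\gamma_{b}\rangle=\sigma\nu_{a}\nu_{N-b}$, with $\sigma$ and $\nu_{a}$ as in the following table.
\[
\begin{array}{l|ccc}
&\sigma&\nu_{a}&g_{0}\\\hline
\text{symmetric}&|A|^{2}/(2N)&n(n-1)&1-n\\
\text{standard}&|A|^{2}/(2N(N-1))&(n-1)a&0
\end{array}
\]
Let $g_{i}=g_{0}+i$. In both cases $m_{i}g_{i}-l_{i}g_{i-1}=\nu_{i}$. By induction,
\[
\sum_{a=0}^{i}\frac{\nu_{a}}{(l_{1}\cdots l_{a})(m_{a}\cdots m_{i})}=\frac{g_{i}}{l_{1}\cdots l_{i}}\;,\qquad0\leq i\leq N-2\;.
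\]
This identity and its mirror image allow us to sum (\ref{Lab}) over $a$ and $b$ at fixed $i$ or $k$. The result is
\[
\frac{\langle\cL^{\flat}[\psi_{A}^{2}]\rangle}{2\sigma Y}=\sum_{i=1}^{N-2}l_{i}\,g_{i-1}g_{N-2-i}-\sum_{k=1}^{N-1}m_{k}\,g_{k}g_{N-k}+l_{1}\Big(g_{1}g_{N-1}+\frac{\nu_{0}\nu_{N}}{n^{2}}\Big)\;,
\]
where the terms $k=1$ and $k=N-1$ have been added and subtracted. In both cases the last bracket equals $|A|^{2}/(2N\sigma)$. Furthermore,
\begin{gather*}
g_{i-1}g_{N-2-i}=l_{i}+(g_{0}-1)(N-2+g_{0})\;,\qquad g_{k}g_{N-k}=m_{k}+n+g_{0}(N+g_{0})\;,\\
\sum_{k=1}^{N-1}m_{k}=S\;,\qquad\sum_{i=1}^{N-2}l_{i}^{2}-\sum_{k=1}^{N-1}m_{k}^{2}=\sum_{k=1}^{N-1}t_{k}^{2}=\frac{S}{2}\;.
\end{gather*}
Thus (\ref{cutoff}) equals $YS\big(\sigma(5-3N-6g_{0})+|A|^{2}/N\big)$. In the symmetric case this is $YS|A|^{2}/(2N)$. In the standard case there is an additional factor $(3-N)/(N-1)$. The lemma follows from (\ref{B3L}).
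\end{proof}


\section{From resonances to eigenvalues}
\label{S:eig}

\subsection{The induced three-body force}
We multiply all positions by a number $\kappa$ of order $\lambda$, to be fixed in Lemma \ref{L:pair}. Then $\kappa^{-2}H_{N}(\lambda)$ becomes
\[
h_{\lambda}=-\Delta+\sum_{j<k}V_{\lambda}(x_{jk})+\sum_{i<j<k}U_{\lambda}(x_{i},x_{j},x_{k})\;,
\]
where $\int\varphi\,\rmd V_{\lambda}=(\lambda/\kappa)\int\varphi(\kappa x)V(\rmd x)$ and $U_{\lambda}=(\lambda/\kappa)^{2}U(\cdot/\kappa)$. Let $\Theta(x)=|V|\big((|x|,\infty)\big)$. By assumption $(1+|x|)\Theta$ is integrable and $\Theta(x)\leq C/x^{2}$.

\begin{lemma}
\label{L:pair}
For small $\lambda$ there are $\kappa=\lambda|M_{0}|/2+O(\lambda^{2})$ and an even, positive, Lipschitz function $F$ such that $f(y)=\rme^{-|y|/2}F(y)$ solves $-2f''+V_{\lambda}f=-f/2$. With $v=F'/F$,
\begin{equation}
\label{Fbounds}
|v(\kappa x)|\leq C\Theta(x)\;,\qquad|F(\kappa x)-1|\leq C\lambda\int_{|x|}^{\infty}\Theta\;.
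\end{equation}
For almost every $x$, as $\lambda\to0$,
\[
v(\kappa x)\to v_{0}(x):=\sgn(x)\,\frac{V\big((|x|,\infty)\big)}{M_{0}}\;,\qquad\frac{F(\kappa x)-1}{\kappa}\to-\int_{|x|}^{\infty}v_{0}\;.
\]
\end{lemma}
\begin{proof}
Write $F(\kappa x)=\phi(|x|)$. The equation for $f$ holds on $y>0$ if
\[
\phi(x)=1+\frac{\lambda}{2}\int_{(x,\infty)}\frac{1-\rme^{-\kappa(t-x)}}{\kappa}\,\phi(t)\,V(\rmd t)\;.
\]
The kernel is at most $t$. For small $\lambda$ the right side is therefore a contraction on bounded continuous functions, uniformly in $\kappa\geq0$. The solution depends continuously on $\kappa$, satisfies $\phi=1+O(\lambda)$, and has the derivative
\[
\phi'(x)=-\frac{\lambda}{2}\int_{(x,\infty)}\rme^{-\kappa(t-x)}\phi(t)\,V(\rmd t)\;.
\]
The equation for $f$ at the origin becomes $2\kappa\phi(0)=-\lambda\int\rme^{-\kappa|t|}\phi(|t|)V(\rmd t)$. By the intermediate value theorem it has a solution $\kappa=\lambda|M_{0}|/2+O(\lambda^{2})$. The bounds and limits follow from the formula for $\phi'$.
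\end{proof}

The trace of an $H^{1}$ function on $x_{jk}=y$ is H\"older continuous in $y$ with exponent $1/2$. Also $\int V_{\lambda}\to-2$, $\int|y|^{1/2}|V_{\lambda}|(\rmd y)\to0$, and $\|U_{\lambda}\|_{L^{2}(X_{3})}\to0$. Using $H^{1}(\mathbb{R}^{2})\subset L^{4}$ we conclude that
\begin{equation}
\label{formconv}
|h_{\lambda}[\varphi]-h_{0}[\varphi]|\leq o(1)\|\varphi\|_{H^{1}}^{2}\;.
\end{equation}

To go beyond (\ref{formconv}) we use the product $\Omega_{\lambda}=\prod_{j<k}f(x_{jk})$. It is a classical observation \cite{Su,Ca} that such a product solves the Schr\"odinger equation up to a three-body potential. Here $f'/f=-\frac12\sgn+v$, and the product rule gives, in the weak sense,
\begin{equation}
\label{jastrow}
h_{\lambda}\Omega_{\lambda}=(\cE_{N}+\cW)\Omega_{\lambda}\;,\qquad\cW=\sum_{i<j<k}W(x_{i},x_{j},x_{k})\;.
\end{equation}
With $(a,b,c)$ running through the cyclic permutations of $(x_{12},x_{23},x_{31})$,
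\[
W(x_{1},x_{2},x_{3})=U_{\lambda}+\sum_{\mathrm{cyc}}\big(2v(a)v(b)-v(a)(\sgn b+\sgn c)\big)\;.
\]
At fixed $a$, the function $\sgn b+\sgn c$ has one sign and integral $-2a$. By (\ref{Fbounds}), $W$ is bounded and $\|W\|_{L^{1}}=O(\lambda^{2})$, while $F-1$ is $O(\lambda)$ and $\|F-1\|_{L^{1}}=O(\lambda^{2})$. Hence
\begin{equation}
\label{small}
\|W\|_{L^{4/3}(X_{3})}+\|\log F\|_{L^{2}(\mathbb{R})}\leq C\lambda^{3/2}\;.
\end{equation}

We say that a family $\varphi_{\lambda}$ on $\mathbb{R}^{d}$ has \textit{weight} $\omega$ if $\lambda^{-2}\kappa^{d}\varphi_{\lambda}(\kappa\,\cdot)$ converges in $L^{1}$ to a function with integral $\omega$. One has $\int v_{0}=0$ and $\int xv_{0}=M_{2}/(2M_{0})$. Lemma \ref{L:pair} and dominated convergence show that
\begin{equation}
\label{weights}
F^{2}-1\ \text{has weight}\ -\mu\;,\qquad W\ \text{has weight}\ 3\mu+M_{U}=\tau\;.
\end{equation}

Let $\Sigma_{\lambda}=\kappa^{-2}E_{N-1}(\lambda)$ be the bottom of the spectrum of $\hat h_{\lambda}$, and $\delta_{\lambda}=\Sigma_{\lambda}-\cE_{N-1}$.

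\begin{lemma}
\label{L:cluster}
For small $\lambda$, $\Sigma_{\lambda}$ is a simple eigenvalue of $\hat h_{\lambda}$. Let $\Phi_{\lambda}$ be the projection of $\hat\Omega_{\lambda}$ on its eigenspace. Then $(\hat h_{\lambda}-\Sigma_{\lambda})[\varphi]\geq\epsilon\|\varphi\|_{H^{1}}^{2}$ for $\varphi\perp\Phi_{\lambda}$, and
\[
\|\rme^{\epsilon|\xi|}\Phi_{\lambda}\|_{H^{1}}\leq C\;,\qquad\|\Phi_{\lambda}-\hat\Omega_{\lambda}\|_{H^{1}}\leq C\lambda^{3/2}\;,\qquad\int(\hat\cW-\delta_{\lambda})\hat\Omega^{2}=O(\lambda^{3})\;.
\]
In particular $\lambda^{-2}\delta_{\lambda}\to\tau\bar w$.
\end{lemma}
\begin{proof}
The operator $\hat h_{0}$ has a gap above its simple ground state. This is elementary for two particles and follows from Lemma \ref{L:poincare} otherwise. By (\ref{formconv}), $\delta_{\lambda}\to0$ and
\[
(\hat h_{\lambda}-\Sigma_{\lambda})[\varphi]\geq\epsilon\|\varphi\|_{H^{1}}^{2}-C\langle\hat\Omega,\varphi\rangle^{2}\;.
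\]
The min-max principle gives simplicity and the uniform gap. Now take $\varphi=\rme^{g}\Phi_{\lambda}$ with $g=\min(\epsilon'|\xi|,L)$. The left side equals $\|\varphi\nabla g\|^{2}$. For small $\epsilon'$ and $L\to\infty$ this gives the exponential bound.

Next take $\varphi=\hat\Omega_{\lambda}-\Phi_{\lambda}$. By (\ref{jastrow}) and (\ref{small}),
\[
\epsilon\|\varphi\|_{H^{1}}^{2}\leq(\hat h_{\lambda}-\Sigma_{\lambda})(\hat\Omega_{\lambda},\varphi)=\langle\hat\cW\hat\Omega_{\lambda},\varphi\rangle-\delta_{\lambda}\|\varphi\|^{2}\leq C\lambda^{3/2}\|\varphi\|_{H^{1}}+o(1)\|\varphi\|^{2}\;.
\]
This is the second bound. It implies $\int(\hat\cW-\delta_{\lambda})\hat\Omega_{\lambda}^{2}=(\hat h_{\lambda}-\Sigma_{\lambda})[\varphi]=O(\lambda^{3})$, and hence $\delta_{\lambda}=O(\lambda^{2})$. Since $\hat\Omega_{\lambda}/\hat\Omega=1+O(\lambda)$, the third bound follows. The limit follows from (\ref{weights}).
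\end{proof}

\subsection{An energy norm at the threshold}
Let $q_{\lambda}$ be the form of $h_{\lambda}-\Sigma_{\lambda}$. Along a channel it controls only the derivative of the amplitude. Accordingly we define, for $\varphi\in H^{1}(X_{N})$,
\begin{equation}
\label{star}
\|\varphi\|_{*}^{2}=\inf\Big\{\sum_{c}\|u_{c}'\|^{2}+\|\phi\|_{H^{1}}^{2}\;\Big|\;\varphi=\sum_{c}\chi_{c}\,u_{c}(r_{c})\Phi_{\lambda}(\xi_{c})+\phi\Big\}\;,
\end{equation}
where $u_{c}\in H^{1}(\mathbb{R})$ vanishes for $r\leq1$. From $u(r)^{2}\leq r\|u'\|^{2}$ and Hardy's inequality we obtain
\begin{equation}
\label{starprop}
\begin{gathered}
\|\varphi\|_{H^{1}(\rho\leq L)}\leq CL\|\varphi\|_{*}\;,\qquad\|\rme^{-\beta\rho}\varphi\|_{*}\leq C\|\varphi\|_{*}\;,\\
\|\chi_{c}\varphi\|_{L^{2}(x_{jk}=y)}\leq C|y|^{1/2}\|\varphi\|_{*}\;,
\end{gathered}
\end{equation}
for $L\geq1$, $0\leq\beta\leq1$, $c=(j,\pm)$ and $|y|\geq1/2$.

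We repeatedly use the product rule
\begin{equation}
\label{leibniz}
q_{\lambda}(g\psi,\varphi)=q_{\lambda}(\psi,g\varphi)+\int\nabla g\cdot(\psi\nabla\varphi-\varphi\nabla\psi)\;.
\end{equation}
For $c=(j,\pm)$, let $I_{c}$ be the form of $\sum_{k\neq j}V_{\lambda}(x_{jk})$. For small $\lambda$ the terms $U_{\lambda}$ which involve particle $j$ vanish on $\cC_{c}\cap\{r_{c}\geq1\}$. The eigenvalue equation for $\Phi_{\lambda}$ then gives
\begin{equation}
\label{channel}
q_{\lambda}(\chi_{c}u\Phi_{\lambda},\varphi)=\alpha\int\chi_{c}u'\Phi_{\lambda}\partial_{r}\varphi+\int u\nabla\chi_{c}\cdot(\Phi_{\lambda}\nabla\varphi-\varphi\nabla\Phi_{\lambda})+I_{c}(\chi_{c}u\Phi_{\lambda},\varphi)\;.
\end{equation}
On the support of $\nabla\chi_{c}$ one has $|\xi_{c}|\geq r_{c}/8$, so $\Phi_{\lambda}$ is exponentially small in $r_{c}$ there. The last term is controlled by (\ref{starprop}) and
\begin{equation}
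\label{tail}
\int y^{2}\,|V_{\lambda}|(\rmd y)\leq C\lambda^{2}\;.
\end{equation}

Given a ball $B$ centered at the origin, let $\Pi\varphi$ be the projection in $L^{2}(B)$ of $\varphi$ on $\{\psi_{A}\,|\,A\in\cA\}$. The map $A\mapsto\psi_{A}|_{B}$ is injective, since $\psi_{A}$ is analytic in each chamber. The following estimate is proved in Appendix \ref{S:app}.

\begin{proposition}
\label{P:coercive}
There is a ball $B$ such that, for small $\lambda$ and all $\varphi\in H^{1}(X_{N})$,
\[
q_{\lambda}[\varphi]\geq\epsilon\|\varphi\|_{*}^{2}-C\langle\Omega,\varphi\rangle^{2}-C\|\Pi\varphi\|^{2}\;.
\]
\end{proposition}

\subsection{Approximate eigenfunctions}
From now on $R=(\log\lambda)^{2}$, so that $\rme^{-\epsilon R}$ is smaller than any power of $\lambda$. The symbol $\tO$ denotes a bound up to a power of $R$. For $A\in\cA$ and $\beta>0$ we define
\[
\Pin=\Omega_{\lambda}G\;,\qquad\Pout=\sum_{c}A_{c}\chi_{c}\Phi_{\lambda}(\xi_{c})\;,\qquad\Psi^{0}=\eta\Pin+(1-\eta)\Pout\;,
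\]
and $\Psi_{A}=\zeta\Psi^{0}$ with $\zeta=\rme^{-\beta\rho}$. The map $A\mapsto\Psi_{A}\in H^{1}$ is linear and commutes with the permutations. Let $q_{\lambda,\beta}$ be the form of $h_{\lambda}-\Sigma_{\lambda}+\alpha\beta^{2}$.

\begin{lemma}
\label{L:quasi}
Fix $\beta_{0}>0$. Uniformly in $0<\beta\leq\beta_{0}\lambda^{2}$ and $|A|=1$,
\begin{gather}
|q_{\lambda,\beta}(\Psi_{A},\varphi)|\leq o(\lambda)\|\varphi\|_{*}\;,\label{Q1}\\
q_{\lambda,\beta}[\Psi_{A}]=Z\Big(\alpha\beta+\lambda^{2}P_{\sym}|A_{\sym}|^{2}+\lambda^{2}P_{\std}|A_{\std}|^{2}\Big)+o(\lambda^{2})\;,\label{Q2}\\
|\langle\Omega,\Psi_{A}\rangle|+\|\Psi_{A}-\psi_{A}\|_{L^{2}(B)}=o(\lambda)\;.\label{Q3}
\end{gather}
\end{lemma}
\begin{proof}
By (\ref{small}), $\|\Psi_{A}-\psi_{A}\|_{L^{2}(\rho\leq R)}=\tO(\lambda^{3/2})$. Together with $\langle\Omega,\psi_{A}\rangle=0$ this gives (\ref{Q3}). With $\Xi=\Pin-\Pout$, the rule (\ref{leibniz}) yields
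\begin{equation}
\label{split}
q_{\lambda}(\Psi^{0},\varphi)=q_{\lambda}(\Pin,\eta\varphi)+q_{\lambda}(\Pout,(1-\eta)\varphi)+\int\nabla\eta\cdot(\Xi\nabla\varphi-\varphi\nabla\Xi)\;.
\end{equation}

\textit{The three terms.} Let $\varphi$ be supported in $\rho\leq R+1$. By (\ref{jastrow}) and (\ref{eqG}),
\begin{equation}
\label{inner}
q_{\lambda}(\Pin,\varphi)=\int\varphi\,\Omega_{\lambda}\Big((\cW-\delta_{\lambda})G-2\sum_{j<k}v(x_{jk})D_{jk}G\Big)\;.
\end{equation}
We write $2v(x_{jk})=D_{jk}\log F(x_{jk})$ and integrate by parts. The functions $\Omega_{\lambda}G$ and $\Omega_{\lambda}D_{jk}G$ and their gradients are bounded. Hence (\ref{small}) gives
\begin{equation}
\label{innerbound}
|q_{\lambda}(\Pin,\varphi)|\leq\tO(\lambda^{3/2})\|\varphi\|_{H^{1}}\;.
\end{equation}
For the second term of (\ref{split}) we use (\ref{channel}) with $u$ constant on $r\geq R$. Only $|x_{jk}|\geq3R/4$ contributes to $I_{c}$. By (\ref{starprop}) and (\ref{tail}), for any $\varphi\in H^{1}$,
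\begin{equation}
\label{outerbound}
|q_{\lambda}(\Pout,(1-\eta)\varphi)|\leq C\lambda^{2}R^{-3/2}\|\varphi\|_{*}\;.
\end{equation}
The third term lives on the shell $R\leq\rho\leq R+1$. By (\ref{Fbounds}), $|F-1|+|F'|\leq C\lambda^{2}/R$ for $|y|\geq R/2$. Up to $O(\lambda^{2}/R)$ in $H^{1}$ of the shell, $\Pin$ therefore equals $A_{c}\hat\Omega_{\lambda}(\xi_{c})$ in $\cC_{c}$, $\Pout$ equals $A_{c}\Phi_{\lambda}(\xi_{c})$ in $\cC_{c}$, and both vanish outside the cones. In $\cC_{c}$ one has $\nabla\rho\cdot\nabla=\alpha\partial_{r}$. With all norms taken on the shell, Lemma \ref{L:cluster} gives
\begin{equation}
\label{shell}
\|\Xi\|_{H^{1}}+\|\nabla\rho\cdot\nabla\Psi^{0}\|\leq C\lambda^{3/2}\;,\qquad\|\nabla\rho\cdot\nabla\Xi\|\leq\frac{C\lambda^{2}}{R}\;,\qquad\|\Psi^{0}\|\leq C\;.
\end{equation}

\textit{Proof of (\ref{Q1}).} The above bounds and (\ref{starprop}) show that $|q_{\lambda}(\Psi^{0},\varphi)|\leq\tO(\lambda^{3/2})\|\varphi\|_{*}$. By (\ref{leibniz}),
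\[
q_{\lambda,\beta}(\Psi_{A},\varphi)=q_{\lambda}(\Psi^{0},\zeta\varphi)+\int\varphi\,\big((\alpha\beta^{2}\zeta-\Delta\zeta)\Psi^{0}-2\nabla\zeta\cdot\nabla\Psi^{0}\big)\;.
\]
On $\rho\leq R+1$ the bracket is $\tO(\beta)$ in $L^{2}$. Further out $\Delta\zeta=\alpha\beta^{2}\zeta$ in the cones, and only exponentially small terms with $\partial_{r}\chi_{c}$ remain. This proves (\ref{Q1}).

\textit{Reduction of (\ref{Q2}).} One has
\[
q_{\lambda,\beta}[\Psi_{A}]=q_{\lambda}(\Psi^{0},\zeta^{2}\Psi^{0})+\int\big(|\nabla\zeta|^{2}+\alpha\beta^{2}\zeta^{2}\big)(\Psi^{0})^{2}\;.
\]
The integral equals $\tO(\beta^{2})+2\alpha\beta^{2}(Z+o(1))\int_{R}^{\infty}\rme^{-2\beta r}\rmd r=Z\alpha\beta+o(\lambda^{2})$. To the first term we apply (\ref{split}) with $\varphi=\zeta^{2}\Psi^{0}$. Since $\|\eta\Pin\|_{H^{1}}\leq CR^{1/2}$, also $\|\varphi\|_{*}\leq CR^{1/2}$. By (\ref{outerbound}) and (\ref{shell}), the last two terms of (\ref{split}) are $O(\lambda^{2}/R)$. Moreover $\|\eta\varphi-\eta\Pin\|_{H^{1}}=\tO(\lambda^{3/2})$. By (\ref{innerbound}),
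\[
q_{\lambda,\beta}[\Psi_{A}]=Z\alpha\beta+q_{\lambda}(\Pin,\eta\Pin)+o(\lambda^{2})\;.
\]
We evaluate the middle term from (\ref{inner}).

\textit{Double collisions.} In the term with $v(x_{jk})$ we may replace $\Omega_{\lambda}^{2}$ by $F(x_{jk})^{2}\Omega^{2}$. The error is $\tO(\|v\|_{L^{1}}\|F-1\|_{L^{1}})=\tO(\lambda^{3})$. Since $2vF^{2}=(F^{2}-1)'$, an integration by parts turns this term into
\[
\frac12\int\big(F(x_{jk})^{2}-1\big)\,D_{jk}\big(\eta\,\Omega^{2}G\,D_{jk}G\big)\;.
\]
By (\ref{DGbound}), the integral of the last factor over $x_{jk}=y$ is bounded uniformly in $y$ and $R$. By dominated convergence it has limits as $R\to\infty$ and $y\to0\pm$. As $F$ is even, (\ref{weights}) shows that the sum over $j<k$ is $-\mu\lambda^{2}\cB_{2}(A)+o(\lambda^{2})$.

\textit{Triple collisions.} In the remaining term we may replace $\Omega_{\lambda}$ by $\Omega$, with error $\tO(\lambda^{3})$. Let $\vartheta_{c}=A_{c}^{2}\,1_{\{r_{c}>0\}}\,\eta_{0}(r_{c}-R)\,\hat\Omega(\xi_{c})^{2}$. By Lemma \ref{L:cluster}, $\int(\hat\cW(\xi_{c})-\delta_{\lambda})\vartheta_{c}=\tO(\lambda^{3})$. Subtracting these integrals,
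\begin{equation}
\label{subtract}
\int\eta(\cW-\delta_{\lambda})\psi_{A}^{2}=\sum_{J}\int W_{J}\Big(\eta\psi_{A}^{2}-\sum_{c\notin J}\vartheta_{c}\Big)-\delta_{\lambda}\int\Big(\eta\psi_{A}^{2}-\sum_{c}\vartheta_{c}\Big)+\tO(\lambda^{3})\;.
\end{equation}
Here $J$ runs over the triples of particles, and $c\notin J$ means that the particle of $c$ is not in $J$. Uniformly in $R$, the second bracket is $O(\rme^{-\epsilon|x|})$ and the first is bounded by $C\rme^{-\epsilon|x|}+C\sum_{j\in J}\hat\Omega(\xi_{j})^{2}$. Integrate the first bracket at fixed relative positions $y\in X_{3}$ of the triple. The result is uniformly bounded, and it converges as $R\to\infty$ and $y\to0$.

By (\ref{weights}) and Lemma \ref{L:cluster}, we may thus replace $W$ by $\tau\lambda^{2}$ times the $\delta$-function on $X_{3}$, and $\delta_{\lambda}$ by $\tau\lambda^{2}\bar w$, with error $o(\lambda^{2})$. After this replacement the terms with $\vartheta_{c}$ cancel by the definition of $\bar w$. Hence (\ref{subtract}) equals $\tau\lambda^{2}\cB_{3}(A)+o(\lambda^{2})$.

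Finally, Lemmas \ref{L:two} and \ref{L:three} give $\tau\cB_{3}(A)-\mu\cB_{2}(A)=Z(P_{\sym}|A_{\sym}|^{2}+P_{\std}|A_{\std}|^{2})$. This proves (\ref{Q2}).
\end{proof}

\subsection{Counting the eigenvalues}
We now prove Theorem \ref{T2}. By Proposition \ref{P:coercive}, the spectral subspace of $h_{\lambda}$ below $\Sigma_{\lambda}$ has dimension at most $N+1$. In a sector which is neither symmetric nor standard, $\langle\Omega,\varphi\rangle$ and $\Pi\varphi$ vanish, so there is no spectrum below $\Sigma_{\lambda}$.

Fix one of the two remaining sectors, with coefficient $P$. Let $D=1$ or $D=N-1$ be the dimension of the corresponding part of $\cA$. Take $\psi\in H^{1}$ in this sector with $\psi\perp\Omega$; in the standard sector the orthogonality is automatic. By (\ref{Q3}) there is a unique $A$ such that $\varphi=\psi-\Psi_{A}$ satisfies $\Pi\varphi=0$. It lies in the corresponding part of $\cA$, and $\langle\Omega,\varphi\rangle=o(\lambda)|A|$. Proposition \ref{P:coercive} and Lemma \ref{L:quasi} give
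\begin{equation}
\label{lower}
\begin{split}
q_{\lambda,\beta}[\psi]&\geq q_{\lambda,\beta}[\Psi_{A}]-o(\lambda)|A|\,\|\varphi\|_{*}+\epsilon\|\varphi\|_{*}^{2}-o(\lambda^{2})|A|^{2}\\
&\geq Z\big(\alpha\beta+\lambda^{2}P-o(\lambda^{2})\big)|A|^{2}\;,
\end{split}
\end{equation}
uniformly in $0<\beta\leq\beta_{0}\lambda^{2}$. In particular $h_{\lambda}\geq\Sigma_{\lambda}-C\lambda^{4}$ on $\Omega^{\perp}$. On the other hand $q_{\lambda,\beta}[\Omega]\leq-\epsilon$ by (\ref{formconv}). So the ground state is simple and symmetric.

If $P>0$, we let $\beta\to0$ in (\ref{lower}) and find $q_{\lambda}[\psi]\geq0$. By the min-max principle the sector contains no excited bound state.

Let $P<0$. By Proposition \ref{P:coercive}, the sector contains at most $D$ excited eigenvalues below $\Sigma_{\lambda}$, counted with multiplicity. Fix $0<\epsilon'<|P|$ and set $\beta_{\pm}=(|P|\pm\epsilon')\lambda^{2}/\alpha$. By (\ref{lower}), for small $\lambda$ none of them lies below $\Sigma_{\lambda}-\alpha\beta_{+}^{2}$. By (\ref{Q1}) and (\ref{Q2}),
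\[
q_{\lambda,\beta_{-}}[t\Omega+\Psi_{A}]\leq-\epsilon t^{2}+o(\lambda)|t|\,|A|-\tfrac12Z\epsilon'\lambda^{2}|A|^{2}\;,
\]
which is negative for $(t,A)\neq0$. In the standard sector we take $t=0$. Hence $D$ excited eigenvalues lie below $\Sigma_{\lambda}-\alpha\beta_{-}^{2}$. In the standard sector they coincide, since every multiplicity there is a multiple of $N-1$.

As $\epsilon'$ is arbitrary, the distance to the threshold is $(P^{2}/\alpha+o(1))\lambda^{4}$. Multiplying by $\kappa^{2}=(M_{0}^{2}/4+o(1))\lambda^{2}$ gives (\ref{binding}). \qed


\section{The special case $V=-2\delta$}
\label{S:delta}
For $V=-2\delta$ one has $\kappa=\lambda$, $\mu=0$ and $\tau=M_{U}$. By Theorem \ref{T2}, a weak three-body attraction, $M_{U}<0$, gives the $\delta$-Bose gas exactly one excited bound state for every $N\geq3$. Its binding energy is
\begin{equation}
\label{deltabinding}
\frac{N(N-1)^{3}(N-2)^{2}}{72^{2}}\,M_{U}^{2}\lambda^{6}+o(\lambda^{6})\;.
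\end{equation}
A weak three-body repulsion gives no excited bosonic state, but for $N\geq4$ it binds a multiplet in the standard sector.

In the notation of \cite{TN}, the mass is $m=1/2$, the two-body scattering length is $a=2/\lambda$, and the three-body coupling is $u=\lambda^{2}M_{U}/6$. The binding energy is written there as $\alpha/a_{+}^{2}$. In these terms (\ref{deltabinding}) reads
\[
-\frac{mua_{+}}{a}\to\frac{3}{(N-1)^{2}(N-2)}\;.
\]
This agrees with the numerical values in Table I of \cite{TN}:
\[
\begin{array}{c|ccccc}
N&3&4&5&11&51\\\hline
\text{exact}&3/4&1/6&1/16&1/300&3/122500\\
\text{numerical}&0.74997&0.166663&0.0624992&0.00333332&2.44898\times10^{-5}
\end{array}
\]
The absence of an excited state for $4\leq N\leq38$, predicted in \cite{Ni}, does not occur.


\section{Conclusions}
At weak coupling the $\delta$-gas describes the ground state of (\ref{H}), but it does not give the number of bound states. It has an $N$-dimensional space of threshold resonances, made of a symmetric and a standard part. The range of the pair potential moves the two parts in opposite directions, so that exactly one of them becomes bound. This yields the $N$-body version of Simon's theorem whenever $\int V<0$ and $\int x^{2}V\neq0$.

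When a coefficient in (\ref{P}) vanishes, Proposition \ref{P:coercive} still allows at most one excited level in that sector, but our expansion does not decide whether it exists. Our estimates are not uniform in $N$. We have also considered only the lowest threshold. The other sectors, which describe for example four or more fermions of spin $\frac12$, have thresholds of their own at higher energy. To count the states below them one would need the resonances between two or more composite clusters.


\appendix
\section{Uniform coercivity}
\label{S:app}
We prove Proposition \ref{P:coercive}. The first step is the geometric localization used in finiteness proofs for the discrete spectrum \cite{Zh,Sig}, with constants uniform in $\lambda$. The second step transfers Lemma \ref{L:poincare} to $\lambda>0$.

\begin{lemma}
\label{L:garding}
There is a ball $B$ such that $\epsilon\|\varphi\|_{*}^{2}\leq q_{\lambda}[\varphi]+C\|\varphi\|_{L^{2}(B)}^{2}$ for small $\lambda$.
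\end{lemma}
\begin{proof}
Let $j_{0}^{2}+j_{1}^{2}=1$ be a smooth partition depending on $|x|/L$, with $j_{1}=0$ for $|x|\leq L$ and $j_{0}=0$ outside $B=\{|x|\leq2L\}$. We first choose $L$ large and then $\lambda$ small. With $\chi_{\infty}=(1-\sum_{c}\chi_{c}^{2})^{1/2}$, set $\varphi_{0}=j_{0}\varphi$, $\varphi_{\infty}=j_{1}\chi_{\infty}\varphi$ and $\varphi_{c}=j_{1}\chi_{c}\varphi$. The IMS formula gives
\begin{equation}
\label{IMS}
q_{\lambda}[\varphi]\geq q_{\lambda}[\varphi_{0}]+q_{\lambda}[\varphi_{\infty}]+\sum_{c}q_{\lambda}[\varphi_{c}]-C\|\varphi\|_{L^{2}(B)}^{2}-\frac{C}{L^{2}}\Big(\|\varphi_{\infty}\|^{2}+\sum_{c}\int_{|\xi_{c}|\geq r_{c}/8}\varphi_{c}^{2}\Big)\;.
\end{equation}
By (\ref{formconv}), $q_{\lambda}[\varphi_{0}]\geq\epsilon\|\varphi_{0}\|_{H^{1}}^{2}-C\|\varphi\|_{L^{2}(B)}^{2}$.

Consider a direction in the support of $\chi_{\infty}$, and group the particles with equal coordinates. The sizes of the groups form a partition other than $(N)$ and $(N-1,1)$. In a conical neighborhood of this direction different groups do not meet, so $h_{0}\geq\sum_{i}\cE_{n_{i}}$ on functions supported there. We cover the support of $\chi_{\infty}$ by finitely many such neighborhoods and localize again, at a cost $CL^{-2}\|\varphi_{\infty}\|^{2}$. By (\ref{convex}), $q_{0}[\varphi_{\infty}]\geq\epsilon\|\varphi_{\infty}\|^{2}$. The $\delta$-potentials are infinitesimally form bounded, so the same holds with the $H^{1}$ norm. By (\ref{formconv}), $q_{\lambda}[\varphi_{\infty}]\geq\epsilon\|\varphi_{\infty}\|_{H^{1}}^{2}$.

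In a channel write $\varphi_{c}=u_{c}(r)\Phi_{\lambda}(\xi)+\varphi_{c}^{\perp}$, with $\varphi_{c}^{\perp}(r,\cdot)\perp\Phi_{\lambda}$. Since $\varphi_{c}(r,\xi)^{2}\leq r\int|\partial_{r}\varphi_{c}|^{2}\rmd r$, the bound (\ref{tail}) gives $|I_{c}[\varphi_{c}]|\leq C\lambda^{2}\|\partial_{r}\varphi_{c}\|^{2}$. Lemma \ref{L:cluster} then yields
\[
q_{\lambda}[\varphi_{c}]\geq\epsilon\big(\|u_{c}'\|^{2}+\|\varphi_{c}^{\perp}\|_{H^{1}}^{2}\big)\;,\qquad\int_{|\xi_{c}|\geq r_{c}/8}\varphi_{c}^{2}\leq C\big(\|u_{c}'\|^{2}+\|\varphi_{c}^{\perp}\|^{2}\big)\;,
\]
with constants independent of $L$. For large $L$ the last term of (\ref{IMS}) is therefore absorbed. Finally, $\varphi=\sum_{c}\chi_{c}u_{c}\Phi_{\lambda}+\phi$ with
\[
\phi=j_{0}\varphi_{0}+j_{1}\chi_{\infty}\varphi_{\infty}+\sum_{c}\chi_{c}\big(j_{1}\varphi_{c}^{\perp}-(1-j_{1})u_{c}\Phi_{\lambda}\big)\;.
\]
The $H^{1}$ norm of each term is bounded by the quantities just estimated.
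\end{proof}

\begin{proof}[Proof of Proposition \ref{P:coercive}]
Let $B$ be as in Lemma \ref{L:garding}, and normalize $\|\varphi\|_{*}=1$. Choose a decomposition (\ref{star}) with $\sum_{c}\|u_{c}'\|^{2}+\|\phi\|_{H^{1}}^{2}\leq2$. Let $\tilde\varphi$ be the function obtained from it on replacing $\Phi_{\lambda}$ by $\hat\Omega$. By Lemma \ref{L:cluster} and (\ref{Fbounds}), $\Phi_{\lambda}\to\hat\Omega$ in $H^{1}$. By interpolation the convergence also holds with a small exponential weight. Hence, uniformly in $\varphi$,
\[
\|\varphi-\tilde\varphi\|_{L^{2}(B)}+|\langle\Omega,\varphi-\tilde\varphi\rangle|=o(1)\;.
\]

We claim that $q_{\lambda}[\varphi]-q_{0}[\tilde\varphi]=o(1)$ as well. Write
\[
q_{\lambda}[\varphi]=q_{\lambda}[\phi]+\sum_{c}q_{\lambda}(\chi_{c}u_{c}\Phi_{\lambda},\varphi+\phi)\;,
\]
and similarly for $q_{0}[\tilde\varphi]$. The first term is handled by (\ref{formconv}). To the others we apply (\ref{channel}), which also holds at $\lambda=0$. In its first integral, $\partial_{r}\varphi$ is bounded in $L^{2}(\cC_{c})$ and differs from $\partial_{r}\tilde\varphi$ by $o(1)$ there. In its second integral, $u_{c}$ and the local $H^{1}$ norms of $\varphi$ grow at most linearly, so the weighted convergence of $\Phi_{\lambda}$ applies. The term $I_{c}$ is $O(\lambda^{2})$ by (\ref{starprop}) and (\ref{tail}), and it vanishes at $\lambda=0$. This proves the claim.

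Lemma \ref{L:poincare}, applied to the part of $\tilde\varphi$ orthogonal to $\Omega$, gives
\[
\epsilon\|\tilde\varphi\|_{L^{2}(B)}^{2}\leq q_{0}[\tilde\varphi]+C\langle\Omega,\tilde\varphi\rangle^{2}+C\|\Pi\tilde\varphi\|^{2}\;.
\]
Up to $o(1)$, the same inequality thus holds for $\varphi$ and $q_{\lambda}$. Inserting it in Lemma \ref{L:garding} completes the proof.
\end{proof}


\begin{thebibliography}{99}
\bibitem{Si} B. Simon, The bound state of weakly coupled Schr\"odinger operators in one and two dimensions, Ann. Phys. \textbf{97} (1976) 279.
\bibitem{Kl} M. Klaus, On the bound state of Schr\"odinger operators in one dimension, Ann. Phys. \textbf{108} (1977) 288.
\bibitem{PMC} J. F. Perez, C. P. Malta and F. A. B. Coutinho, Sufficient conditions for the existence of bound states of $N$ particles with attractive potentials, J. Math. Phys. \textbf{26} (1985) 2262.
\bibitem{Zh} G. M. Zhislin, Finiteness of the discrete spectrum in the quantum $n$-particle problem, Theor. Math. Phys. \textbf{21} (1974) 971.
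\bibitem{Sig} I. M. Sigal, Geometric methods in the quantum many-body problem. Nonexistence of very negative ions, Commun. Math. Phys. \textbf{85} (1982) 309.
\bibitem{BBV} S. Barth, A. Bitter and S. Vugalter, The absence of the Efimov effect in systems of one- and two-dimensional particles, J. Math. Phys. \textbf{62} (2021) 123502.
\bibitem{KS} M. Klaus and B. Simon, Coupling constant thresholds in nonrelativistic quantum mechanics II, Commun. Math. Phys. \textbf{78} (1980) 153.
\bibitem{SW} E. Skibsted and X. P. Wang, Spectral analysis of $N$-body Schr\"odinger operators at two-cluster thresholds, arXiv:2304.11904.
\bibitem{BCFT} G. Basti, C. Cacciapuoti, D. Finco and A. Teta, The three-body problem in dimension one: from short-range to contact interactions, arXiv:1803.08358.
\bibitem{GHL} M. Griesemer, M. Hofacker and U. Linden, From short-range to contact interactions in the 1d Bose gas, arXiv:1908.05705.
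\bibitem{MG} J. B. McGuire, Study of exactly soluble one-dimensional $N$-body problems, J. Math. Phys. \textbf{5} (1964) 622.
\bibitem{Ya} C. N. Yang, $S$ matrix for the one-dimensional $N$-body problem with repulsive or attractive $\delta$-function interaction, Phys. Rev. \textbf{168} (1968) 1920.
\bibitem{KMS} O. I. Kartavtsev, A. V. Malykh and S. A. Sofianos, Bound states and scattering lengths of three two-component particles with zero-range interactions under one-dimensional confinement, J. Exp. Theor. Phys. \textbf{108} (2009) 365.
\bibitem{KP} T. Kristensen and L. Pricoupenko, One-dimensional ultracold atomic gases: impact of the effective range on integrability, arXiv:1506.04169.
\bibitem{Va} M. Valiente, Three-body repulsive forces among identical bosons in one dimension, arXiv:1902.01643.
\bibitem{Ni} Y. Nishida, Universal bound states of one-dimensional bosons with two- and three-body attractions, Phys. Rev. A \textbf{97} (2018) 061603.
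\bibitem{Pr} L. Pricoupenko, A pure confinement induced trimer in one-dimensional atomic waveguides, arXiv:1803.07783.
\bibitem{GPABP} G. Guijarro, A. Pricoupenko, G. E. Astrakharchik, J. Boronat and D. S. Petrov, One-dimensional three-boson problem with two- and three-body interactions, arXiv:1803.08603.
\bibitem{TN} T. Tanaka and Y. Nishida, Resonant two-cluster scattering in a quasi-one-dimensional Bose gas, arXiv:2603.28250.
\bibitem{Ox} S. Oxford, The Hamiltonian of the quantized nonlinear Schr\"odinger equation, Ph.D. thesis, UCLA (1979).
\bibitem{HO} G. J. Heckman and E. M. Opdam, Yang's system of particles and Hecke algebras, Ann. of Math. \textbf{145} (1997) 139.
\bibitem{PS} S. Prolhac and H. Spohn, The propagator of the attractive delta-Bose gas in one dimension, J. Math. Phys. \textbf{52} (2011) 122106.
\bibitem{Su} B. Sutherland, Quantum many-body problem in one dimension: ground state, J. Math. Phys. \textbf{12} (1971) 246.
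\bibitem{Ca} F. Calogero, One-dimensional many-body problems with pair interactions whose exact ground-state wave function is of product type, Lett. Nuovo Cimento \textbf{13} (1975) 507.
\end{thebibliography}

\end{document}
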